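\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bc}{\boldsymbol{c}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Feynman-Kac proof of the limit transition from the
Heckman-Opdam hypergeometric functions to the Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shimeno's theorem that the Heckman-Opdam
hypergeometric function degenerates to the class one Whittaker function
of a split semisimple Lie group, by writing both functions as
expectations for the same Brownian motion.
\end{abstract}

\section*{Introduction}

The trigonometric Calogero-Moser model and the non-periodic Toda model
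of a root system each have a distinguished eigenfunction. For the first
it is the Heckman-Opdam hypergeometric function (cf.\ \cite{HS,Op}), and
for the second it is the class one Whittaker function (cf.\ \cite{J,Ha}).
When the coupling constants grow and the origin is moved deep into the
Weyl chamber, the first Hamiltonian turns into the second
(cf.\ \cite{In}). Shimeno \cite[Theorem 3]{Sh} showed that the
distinguished eigenfunctions converge as well.

His proof compares two sums of series indexed by the Weyl group. The
Harish-Chandra series are shown to converge to series solutions of the
Toda equation, by means of their recurrence relations and an estimate of
Gangolli type that is uniform in the coupling constants. The limit is then
identified through Hashizume's connection formula \cite[Theorem 7.8]{Ha}
and the continuation and functional equations of the Jacquet integral.
Oshima-Shimeno \cite{OS} studied more general confluences and the growth
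of their limits, and van Diejen-Emsiz \cite{DE1,DE2} applied the series
method to models with boundary terms. In another direction,
Baudoin-O'Connell \cite{BO} found a Feynman-Kac formula for the Whittaker
function with real dominant spectral parameter.

In this paper we observe that the hypergeometric function obeys the same
formula, with the same Brownian motion and a larger potential. This
potential decreases to the Toda potential, so the limit transition for
real dominant parameters follows by dominated convergence. Vitali's theorem
carries it to all complex parameters, generic or not
(Theorem~\ref{thm:main}). Apart from the standard properties of the two
functions, we quote only Schapira's elementary inequalities \cite{Sc} for a
fixed multiplicity. We need no recurrence relation, no uniform estimate of
coefficients, no series solution of the Toda equation, and no connection
formula for the Whittaker function. The continuation and the functional
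equations of the Jacquet integral come out as consequences
(Remark~\ref{rem:jacquet}).

\section{Preliminaries}

\subsection{The hypergeometric function of a root system}

Let $\fa$ be a Euclidean space, identified with its dual, and let $\Delta$
be its Laplacian. Let $R$ be a reduced root system spanning $\fa$, with
positive roots $R_+$, simple roots $B$, root lattice $Q$, Weyl group $W$
and longest element $w_0$. We write
\[
\alpha^\vee=\frac{2\alpha}{(\alpha,\alpha)},\quad
\lambda_\alpha=(\lambda,\alpha^\vee),\quad
\rho^\vee=\sum_{\alpha\in R_+}\alpha^\vee,\quad
m(x)=\min_{\alpha\in B}\alpha(x).
\]
Thus $\fa_+=\{m>0\}$ is the open chamber, and
$\alpha(\rho^\vee)=2h(\alpha)$, where $h(\alpha)$ is the height of
$\alpha$. A parameter $\lambda\in\fa_{\mathbb C}$ is called \emph{generic}
if $(2\lambda+\mu,\mu)\ne0$ for all $\mu\in Q\setminus\{0\}$. Let $\Lambda$
be the set of generic elements of $\fa_+$. It is open and non-empty, being
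the complement in $\fa_+$ of a locally finite family of hyperplanes.

For a $W$-invariant function $k:R\to(0,\infty)$ put
$\rho(k)=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$ and
\begin{gather}
\delta(k)^{1/2}=e^{\rho(k)}\prod_{\alpha\in R_+}(1-e^{-\alpha})^{k_\alpha}
\quad\text{on }\overline{\fa_+},\label{eq:delta}\\
\tilde c(\lambda,k)=\prod_{\alpha\in R_+}
\frac{\Gamma(\lambda_\alpha)}{\Gamma(\lambda_\alpha+k_\alpha)},\qquad
c(\lambda,k)=\frac{\tilde c(\lambda,k)}{\tilde c(\rho(k),k)}.\notag
\end{gather}
We recall the standard properties of the Heckman-Opdam hypergeometric
function $F(\lambda,k;x)$ (cf.\ \cite[Part I]{HS}, \cite{Op}). It is real
analytic in $x\in\fa$, equals $1$ at $x=0$, and is entire and $W$-invariant
in $\lambda\in\fa_{\mathbb C}$. On $\fa_+$ the function
$\varphi=\delta(k)^{1/2}F(\lambda,k;\cdot)$ solves the Calogero-Moser
equation
\begin{equation}\label{eq:cm}
\Big(\Delta-\sum_{\alpha\in R_+}k_\alpha(k_\alpha-1)(\alpha,\alpha)
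\frac{e^{-\alpha}}{(1-e^{-\alpha})^2}\Big)\varphi=(\lambda,\lambda)\varphi.
\end{equation}
For $\lambda\in\Lambda$ and $x\in\fa_+$ it is given by its defining
expansion
\begin{equation}\label{eq:def}
F(\lambda,k;x)=\sum_{w\in W}c(w\lambda,k)\,
e^{(w\lambda-\rho(k))(x)}\,p_w(x),
\end{equation}
where each $p_w$ is a convergent power series in the variables
$e^{-\alpha}$ $(\alpha\in B)$ with constant term $1$. All we shall use about
$p_w$ is that it tends to $1$ as $m(x)\to\infty$, for fixed $\lambda$ and $k$.

Schapira \cite[Lemma 3.1, Corollary 3.1, Lemma 3.4]{Sc} showed that
$F(\lambda,k;x)>0$ for $\lambda,x\in\fa$, and that
\begin{align}
|F(\lambda,k;x)|&\le F(\Re\lambda,k;x)
&&(\lambda\in\fa_{\mathbb C},\ x\in\fa),\label{eq:re}\\
|\nabla\log F(\lambda,k;x)|&\le|\lambda|+|\rho(k)|
&&(\lambda\in\fa,\ x\in\overline{\fa_+}).\label{eq:grad}
\end{align}
The following consequence is known (cf.\ \cite[Remark 3.1]{Sc}, \cite{NPP}).

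\begin{Lem}\label{lem:F}
Fix $k$ and $\lambda\in\Lambda$. The function
$e^{(\rho(k)-\lambda)(x)}F(\lambda,k;x)$ is bounded on $\overline{\fa_+}$
and tends to $c(\lambda,k)$ as $m(x)\to\infty$.
\end{Lem}

\begin{proof}
For $w\ne1$, the vector $\lambda-w\lambda$ is a non-zero combination of
simple roots with non-negative coefficients. So (\ref{eq:def}) gives the
limit. In particular the function is bounded on $\{m\ge r\}$ for some $r>0$.
Translation by $r\rho^\vee$ maps $\overline{\fa_+}$ into this set, and by
(\ref{eq:grad}) it changes the logarithm of the function by a bounded amount.
\end{proof}

\subsection{Notation on split groups}

Let $G=NAK$ be an Iwasawa decomposition of a split real semisimple Lie
group, with Cartan involution $\theta$ and $A=\exp\fa$. Its Lie algebra
carries the inner product defined by the Killing form and $\theta$. Let
$\Sigma$ be the restricted root system, $\Sigma_+$ the positive system of
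$N$, and $\rho$ the half sum of $\Sigma_+$. From now on $R=2\Sigma$ and
$R_+=2\Sigma_+$. Let $\bar w_0\in K$ represent $w_0$, and put
\[
1_\lambda(na\kappa)=a^{\lambda+\rho}\quad(n\in N,\ a\in A,\ \kappa\in K).
\]
We write $\tilde\bc(\lambda)=\tilde c(\lambda,\frac12)$ and
$\bc(\lambda)=\tilde\bc(\lambda)/\tilde\bc(\rho)$. The Haar measure of $N$
has the usual normalization $\int_N1_\rho(\theta n)\,dn=1$. Since $\theta$
and conjugation by $\bar w_0^{-1}$ are isometries of the Lie algebra, they
carry $dn$ to the same measure on $\theta N$. So the Gindikin-Karpelevich
formula (cf.\ \cite[Ch.~IV, \S6]{He}) reads
\begin{equation}\label{eq:gk}
\int_N1_\lambda(\bar w_0^{-1}n)\,dn=\bc(\lambda)\qquad(\lambda\in\fa_+).
\end{equation}

\subsection{The class one Whittaker function}

Choose a unit root vector $X_\beta$ for each simple root $\beta$ of
$\Sigma_+$, and let $\psi$ be the character of $N$ with
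$\psi(\exp tX_\beta)=e^{\sqrt{-1}\,t}$. (This is the choice $l_\alpha=1$ of
\cite{Sh}.) For $\Re\lambda\in\fa_+$ the Jacquet integral
\[
W(\lambda,\psi;g)=\int_N1_\lambda(\bar w_0^{-1}ng)\,\psi(n)^{-1}dn
\]
converges absolutely, and is holomorphic in $\lambda$ and smooth in $g$.
Like $1_\lambda$, it is an eigenfunction of the Laplace-Beltrami operator
of $G/K$. In Iwasawa coordinates this says that
$\varphi(\log a)=a^{-\rho}W(\lambda,\psi;a)$ solves the Toda equation
\begin{equation}\label{eq:toda}
\Big(\Delta-2\sum_{\alpha\in B}e^{\alpha}\Big)\varphi
=(\lambda,\lambda)\varphi
\end{equation}
(cf.\ \cite{Ha}). For other $\lambda$ the Whittaker function is defined by
analytic continuation, whose existence we do not need to assume.

We use the variable $y=w_0\log a$ and put
$V(y)=2\sum_{\alpha\in B}e^{-\alpha(y)}$. The next lemma is also known
(cf.\ \cite[Lemma 7.1]{Ha}, \cite[\S4]{BO}).

\begin{Lem}\label{lem:W}
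Fix $\lambda\in\fa_+$ and define a function $u_\infty$ on $\fa$ by
\[
a^{-\rho}\,W(\lambda,\psi;a)=\bc(\lambda)\,e^{\lambda(y)}u_\infty(y).
\]
Then $(\Delta+2\partial_\lambda)u_\infty=Vu_\infty$, $|u_\infty|\le1$, and
$u_\infty(y)\to1$ as $m(y)\to\infty$.
\end{Lem}

\begin{proof}
The equation restates (\ref{eq:toda}), because $w_0B=-B$. Substitute
$ana^{-1}$ for $n$ in the Jacquet integral. The Jacobian is $a^{2\rho}$, and
$1_\lambda(\bar w_0^{-1}an)=a^{-\rho}e^{\lambda(y)}1_\lambda(\bar w_0^{-1}n)$.
Hence
\[
u_\infty(y)=\int_N\psi(ana^{-1})^{-1}\,
\frac{1_\lambda(\bar w_0^{-1}n)\,dn}{\bc(\lambda)}.
\]
By (\ref{eq:gk}) this is the mean of a function of modulus $1$ for a
probability measure. As $m(y)\to\infty$, each $ana^{-1}$ tends to the
identity, so the mean tends to $1$.
\end{proof}

\section{Limit transition by means of Brownian motion}

\subsection{Limit transition of potentials}

Following \cite{Sh}, for $M>0$ we define $k_M(\alpha)>1$ and $a_M\in A$ by
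\[
k_M(\alpha)(k_M(\alpha)-1)(\alpha,\alpha)=2e^{2M},\qquad
\log a_M=w_0\log a+M\rho^\vee.
\]
The point $x=\log a_M=y+M\rho^\vee$ lies in $\fa_+$ exactly when $y$ lies in
$\Omega_M=\{m>-2M\}$. For $k=k_M$ the operator in (\ref{eq:cm}) becomes
$\Delta-V_M$ on $\Omega_M$, where
\[
V_M(y)=2\sum_{\alpha\in R_+}
\frac{e^{-2M(h(\alpha)-1)}\,e^{-\alpha(y)}}
{\big(1-e^{-2Mh(\alpha)}\,e^{-\alpha(y)}\big)^2}.
\]
Each term decreases as $M$ grows, and only the terms of height one survive.
Thus Inozemtsev's limit \cite{In} is monotone:
\begin{equation}\label{eq:mono}
\Omega_M\uparrow\fa,\qquad V_M\downarrow V\qquad(M\to\infty).
\end{equation}
We put $\Omega_\infty=\fa$ and $V_\infty=V$.

\subsection{Limit transition of solutions}

Fix $\lambda\in\Lambda$. For $0<M<\infty$ define
\[
u_M(y)=\frac{\delta(k_M;x)^{1/2}F(\lambda,k_M;x)}
{c(\lambda,k_M)\,e^{\lambda(x)}}
\qquad(y\in\overline{\Omega_M},\ x=y+M\rho^\vee).
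\]
The product over $R_+$ in (\ref{eq:delta}) lies in $[0,1]$, vanishes on the
walls, and tends to $1$ as $m(x)\to\infty$. So by (\ref{eq:cm}) and
Lemma~\ref{lem:F} when $M<\infty$, and by Lemma~\ref{lem:W} when $M=\infty$,
the following holds for each $M\in(0,\infty]$.
\begin{itemize}
\item[(a)] $u_M$ is smooth on $\Omega_M$, and
$(\Delta+2\partial_\lambda)u_M=V_Mu_M$ there.
\item[(b)] $u_M$ is bounded and continuous on $\overline{\Omega_M}$, vanishes
on $\partial\Omega_M$, and tends to $1$ as $m(y)\to\infty$.
\end{itemize}
The bound in (b) is allowed to depend on $M$.

\begin{Prop}\label{prop:real}
For $\lambda\in\Lambda$ and $y\in\fa$ we have
$\lim_{M\to\infty}u_M(y)=u_\infty(y)$.
\end{Prop}

\begin{proof}
Let $b_t$ be a standard Brownian motion in $\fa$. The process
$Y_t=y+\sqrt2\,b_t+2t\lambda$ has generator $\Delta+2\partial_\lambda$.
Since $b_t/t\to0$, almost surely
\begin{equation}\label{eq:lln}
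m(Y_t)/t\to2m(\lambda)>0\qquad(t\to\infty).
\end{equation}
Let $M\in(0,\infty]$ be such that $y\in\Omega_M$, and let $\tau_M$ be the
exit time of $Y$ from $\Omega_M$. We claim the Feynman-Kac formula
\begin{equation}\label{eq:fk}
u_M(y)=\mathbb E\Big[\mathbf 1_{\{\tau_M=\infty\}}
\exp\Big(-\int_0^\infty V_M(Y_t)\,dt\Big)\Big].
\end{equation}
Exhaust $\Omega_M$ by an increasing sequence of relatively compact open
subsets containing $y$. Their exit times $\sigma_j$ are finite by
(\ref{eq:lln}) and increase to $\tau_M$. By (a) and It\^o's formula, the
process $u_M(Y_t)\exp(-\int_0^tV_M(Y_s)\,ds)$ stopped at $\sigma_j$ is a
bounded martingale. Hence
\[
u_M(y)=\mathbb E\Big[u_M(Y_{\sigma_j})
\exp\Big(-\int_0^{\sigma_j}V_M(Y_t)\,dt\Big)\Big].
\]
By (b) and (\ref{eq:lln}), $u_M(Y_{\sigma_j})$ tends to $0$ if
$\tau_M<\infty$ and to $1$ if $\tau_M=\infty$. Since $u_M$ is bounded and
$V_M\ge0$, dominated convergence gives (\ref{eq:fk}).

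Now fix a path satisfying (\ref{eq:lln}). Along it $m(Y_t)$ is bounded
below, so there is a finite $M_0$ with $\tau_M=\infty$ for all $M\ge M_0$.
The continuous function $t\mapsto V_{M_0}(Y_t)$ decays exponentially by
(\ref{eq:lln}), so it is integrable. Then (\ref{eq:mono}) gives
\[
\lim_{M\to\infty}\int_0^\infty V_M(Y_t)\,dt=\int_0^\infty V(Y_t)\,dt.
\]
Thus the random variable in (\ref{eq:fk}) converges almost surely to the
one for $M=\infty$. It takes values in $[0,1]$, so the expectations converge.
\end{proof}

We can now prove Shimeno's theorem. Its statement in \cite{Sh} is the case
of a fixed generic $\lambda$. We regard $F$ and $\delta$ as functions on $A$
through the logarithm.

\begin{Thm}\label{thm:main}
Let $a\in A$ and put
\[
f(\lambda)=\prod_{\alpha\in R_+}
\Big(\frac{(\alpha,\alpha)}2\Big)^{\lambda_\alpha/2}
\Gamma(\lambda_\alpha+\tfrac12).
\]
Then $f(\lambda)W(\lambda,\psi;a)$ extends to an entire function of
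$\lambda$, and
\begin{multline}\label{eq:main}
\lim_{M\to\infty}\delta(k_M;a_M)^{1/2}\,\tilde c(\rho(k_M),k_M)
\prod_{\alpha\in R_+}\Gamma(k_M(\alpha))\;F(\lambda,k_M;a_M)\\
=\tilde\bc(\rho)\,f(\lambda)\,a^{-\rho}\,W(\lambda,\psi;a)
\end{multline}
uniformly for $\lambda$ in compact subsets of $\fa_{\mathbb C}$.
\end{Thm}

\begin{proof}
Let $y=w_0\log a$, take $M$ so large that $y\in\Omega_M$, and let
$F_M(\lambda)$ be the expression under the limit. First let
$\lambda\in\Lambda$. Since
$\lambda(\rho^\vee)=\sum_{\alpha\in R_+}\lambda_\alpha$, the definition of
$u_M$ gives
\[
F_M(\lambda)=e^{\lambda(y)}u_M(y)\prod_{\alpha\in R_+}\Gamma(\lambda_\alpha)\,
\frac{e^{M\lambda_\alpha}\,\Gamma(k_M(\alpha))}
{\Gamma(k_M(\alpha)+\lambda_\alpha)}.
\]
We have $\Gamma(k)/\Gamma(k+s)\sim k^{-s}$ as $k\to\infty$, and
$e^M/k_M(\alpha)\to((\alpha,\alpha)/2)^{1/2}$. So the product tends to
$f(\lambda)\tilde\bc(\lambda)=\tilde\bc(\rho)f(\lambda)\bc(\lambda)$.
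Proposition~\ref{prop:real} and the definition of $u_\infty$ now give
(\ref{eq:main}) for $\lambda\in\Lambda$.

The function $F_M$ is a positive multiple of $F(\cdot,k_M;a_M)$. It is
therefore entire and $W$-invariant, and $|F_M(\lambda)|\le F_M(\Re\lambda)$
by (\ref{eq:re}). For $\mu,\mu'\in\fa$, the function
$z\mapsto F_M(\mu+z(\mu'-\mu))$ is thus bounded on the strip
$0\le\Re z\le1$, and by the three lines theorem its modulus there is at most
$\max(F_M(\mu),F_M(\mu'))$. So the sublevel sets of $F_M$ on $\fa$ are convex
and $W$-stable. Consequently, for $\nu\in\Lambda$,
\begin{equation}\label{eq:hull}
|F_M(\lambda)|\le F_M(\nu)\qquad
\text{whenever }\Re\lambda\in\operatorname{conv}(W\nu).
\end{equation}
We have seen that the right hand side converges as $M\to\infty$. Every
compact subset of $\fa$ lies in such a convex hull, because
$\operatorname{conv}(W\nu)$ is a neighbourhood of $0$ and $t\nu\in\Lambda$
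for all but countably many $t>0$.

Hence along any sequence $M\to\infty$ the entire functions $F_M$ are locally
uniformly bounded. They converge on the non-empty open subset $\Lambda$ of
$\fa$, which is a set of uniqueness for holomorphic functions. By Vitali's
theorem they converge locally uniformly on $\fa_{\mathbb C}$ to an entire
function. This function agrees with the right hand side of (\ref{eq:main})
on $\Lambda$, hence on the tube $\Re\lambda\in\fa_+$, and so it is its
analytic continuation.
\end{proof}

\begin{Ex}
For $G=SL(2,\mathbb R)$ we have $R_+=\{\alpha\}$ and $(\alpha,\alpha)=2$. Put
$s=\lambda_\alpha$, $\alpha(\log a)=2t$ and $k=k_M(\alpha)$, so that
$k(k-1)=e^{2M}$. Equation (\ref{eq:toda}) is
$\varphi''-4e^{2t}\varphi=s^2\varphi$, and (\ref{eq:main}) becomes
\begin{multline*}
\lim_{M\to\infty}\frac{\Gamma(k)^2}{\Gamma(2k)}\,(2\sinh(M-t))^k\,
{}_2F_1\big(\tfrac{k+s}2,\tfrac{k-s}2;k+\tfrac12;-\sinh^2(M-t)\big)\\
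=2K_s(2e^t),
\end{multline*}
with $K_s$ the modified Bessel function of the second kind.
\end{Ex}

\begin{Rem}\label{rem:jacquet}
As a limit of $W$-invariant functions, $f(\lambda)W(\lambda,\psi;a)$ is
$W$-invariant in $\lambda$. Moreover $1/f$ is entire. So $W(\lambda,\psi;a)$
is entire, and for the reflection $s_\alpha$ in $\alpha\in B$ we get
\[
W(\lambda,\psi;a)=\Big(\frac2{(\alpha,\alpha)}\Big)^{\lambda_\alpha}
\frac{\Gamma(\frac12-\lambda_\alpha)}{\Gamma(\frac12+\lambda_\alpha)}\,
W(s_\alpha\lambda,\psi;a).
\]
This is Jacquet's functional equation \cite{J}, which is one of the
ingredients of the proof in \cite{Sh}.
\end{Rem}

\begin{Rem}
For $M=\infty$, formula (\ref{eq:fk}) and its martingale proof are due to
Baudoin-O'Connell \cite[\S\S2.1, 4.3]{BO}. R\"osler-Koornwinder-Voit
\cite{RKV} used normal families to extend a different limit transition from
special spectral parameters to all of them. A maximum modulus argument in
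$\lambda$ of the kind behind (\ref{eq:hull}) occurs in \cite{NPP}.
Inequality (\ref{eq:hull}) also follows from the recent theorem of
McSwiggen-Sahi \cite{MS} that $F$ is the Laplace transform of a positive
measure, which we have not used.
\end{Rem}

\end{document}
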